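\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The maximal lifetime of conditioned Brownian motion\\[3pt] in plane domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt

\begin{center}
\begin{minipage}{0.92\textwidth}
{\bf Abstract}
In every simply connected plane domain, the expected lifetime of Brownian motion conditioned to travel between two given points increases as the points move apart along the hyperbolic geodesic through them. When the area is finite, the lifetime is therefore maximal only at pairs of boundary points. This settles, for simply connected domains, a conjecture that was known for the disk and is false for multiply connected domains. For domains of arbitrary connectivity, we prove the Cranston--McConnell inequality with the constant $2/j_0^2$, which exceeds the best constant by less than nine percent.
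\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}
\vskip 5pt

In 1983, Cranston and McConnell \cite{cm} discovered that there is an absolute constant $c$ such that
\begin{equation}\label{eq:CM}
\E_x^h\tau_\Omega\leq c\,|\Omega|
\end{equation}
for every plane domain $\Omega$, every $x\in\Omega$ and every positive harmonic function $h$ on $\Omega$. Here $|\Omega|$ is the area of $\Omega$, and $\E_x^h\tau_\Omega$ is the expected lifetime of Brownian motion started at $x$ and conditioned by $h$ in the sense of Doob \cite{doob}. A year later, Chung \cite{chung} found a short proof.

In 1993, Griffin, McConnell and Verchota \cite{gmv} showed that the best constant in \eqref{eq:CM} for simply connected domains is $\frac1\pi$, a value approached by long thin rectangles. They also proved that if the motion is conditioned to end at a given \emph{boundary} point, then its expected lifetime increases as the starting point recedes from that point along a hyperbolic geodesic.

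Let $\Omega\subseteq\C$ be a domain with Green function $G_\Omega$, normalized by $-\Delta G_\Omega(x,\cdot)=\delta_x$, and write $dA$ for area measure. If $h$ is positive and superharmonic on $\Omega$ and $h(x)<\infty$, then
\[
\E_x^h\tau_\Omega=\frac{2}{h(x)}\int_\Omega G_\Omega(x,z)h(z)\dd A(z).
\]
The choice $h=G_\Omega(\cdot,y)$ conditions the motion to end at the \emph{interior} point $y$. Its expected lifetime is the \emph{$3G$ integral}
\[
T_\Omega(x,y)=2\int_\Omega\frac{G_\Omega(x,z)G_\Omega(z,y)}{G_\Omega(x,y)}\dd A(z),\qquad x\neq y.
\]
We put $T_\Omega(x,x)=0$, and we call $T(\Omega)=\sup_{x,y\in\Omega}T_\Omega(x,y)$ the \emph{maximal lifetime} of $\Omega$. It is also the supremum of $\E_x^h\tau_\Omega$ over all $x$ and all positive superharmonic $h$ (Lemma~\ref{lem:superharmonic}).

The maximal lifetime has a purely analytic meaning. On a smooth bounded domain, consider the noncooperative system
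\begin{equation}\label{eq:system}
-\Delta u_1=\varphi-\varepsilon u_2,\quad -\Delta u_2=\varphi\quad\text{in }\Omega,\qquad u_1=u_2=0\quad\text{on }\partial\Omega,
\end{equation}
where $\varepsilon>0$. The map $\varphi\mapsto u_1$ has kernel $G_\Omega(x,y)\big(1-\frac\varepsilon2T_\Omega(x,y)\big)$, so it preserves positivity exactly when $\varepsilon\leq 2/T(\Omega)$. See Kawohl and Sweers \cite{ks-anti,ks-convex}. The integrand of $T_\Omega$ also governs the conditional gauge theorem \cite{bass-burdzy,mcconnell}. Further work on conditioned lifetimes includes \cite{aikawa,aikawa-murata,banuelos-carroll,davis,xu}.

It has been conjectured that the lifetime is largest when both points lie on the boundary:
\begin{equation}\label{eq:conjecture}
T(\Omega)=\sup_{x,y\in\partial\Omega}T_\Omega(x,y).
\end{equation}
See \cite{dgs,erven}. The theorem of \cite{gmv} moves one point to the boundary provided that the other is already there, and the difficulty is the case of two interior points. In 2004, Dall'Acqua, Grunau and Sweers \cite{dgs} proved \eqref{eq:conjecture} for the disk. Dittmar \cite{dittmar} later gave another proof, and Dall'Acqua \cite{dallacqua} treated balls in higher dimensions. In the opposite direction, Erven and Sweers \cite{erven-sweers} showed that \eqref{eq:conjecture} fails on a curved surface shaped like a fish bowl. In 2011, Erven \cite{erven} constructed a multiply connected plane domain for which it fails. To our knowledge, the conjecture has remained open for general simply connected plane domains, and even for convex ones.

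\vskip3pt

In this paper, we prove \eqref{eq:conjecture} for every simply connected plane domain of finite area, with no assumption on the boundary. It follows from a quantitative monotonicity of $T_\Omega$ along hyperbolic geodesics (Theorem~\ref{thm:main}). We also obtain a nearly sharp bound for $T(\Omega)$ in domains of arbitrary connectivity (Theorem~\ref{thm:general}).

Some notation is needed for the statements. For a simply connected domain $\Omega\neq\C$, the hyperbolic metric is taken with curvature $-1$, and $r_\Omega(x)$ is the conformal radius of $\Omega$ at $x$. We write $\widehat\Omega$ for the prime end compactification of $\Omega$ and $\partial\widehat\Omega=\widehat\Omega\setminus\Omega$. For a Jordan domain these are the usual closure and boundary. Put
\[
\omega(s)=\sinh s\,\log\coth\frac s2,\qquad s>0,
\]
so that $\omega>0$ and $\omega(s)\to1$ as $s\to\infty$. Finally, $j_0=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$.

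\begin{theorem}\label{thm:main}
Let $\Omega\neq\C$ be a simply connected domain.

\noindent{\rm(1)} If $\Gamma:\R\to\Omega$ is a hyperbolic geodesic of unit speed and $s_0<s_1<s_2$, then
\[
T_\Omega\big(\Gamma(s_0),\Gamma(s_2)\big)\geq T_\Omega\big(\Gamma(s_0),\Gamma(s_1)\big)+\frac18\int_{s_1}^{s_2}\omega(s-s_0)\,r_\Omega(\Gamma(s))^2\dd s.
\]

\noindent{\rm(2)} If $|\Omega|<\infty$, then $T_\Omega$ extends continuously to $\widehat\Omega\times\widehat\Omega$, and all its maximum points lie in $\partial\widehat\Omega\times\partial\widehat\Omega$. Moreover, $T(\Omega)\leq|\Omega|/\pi$.
\end{theorem}

\begin{theorem}\label{thm:general}
If $\Omega\subseteq\C$ is any domain of finite area, then
\[
T(\Omega)\leq\frac{2}{j_0^2}\,|\Omega|.
\]
\end{theorem}

In part (1) of Theorem~\ref{thm:main} the area may be infinite, and $T_\Omega$ may take the value $+\infty$. Part (2) is the conjecture \eqref{eq:conjecture}. By the examples in \cite{erven,erven-sweers}, neither simple connectivity nor flatness can be dropped from it. Part (2) also extends the sharp inequality of \cite{gmv} from harmonic to superharmonic $h$. In particular, on a simply connected domain the system \eqref{eq:system} preserves positivity whenever $\varepsilon\leq2\pi/|\Omega|$.

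By Theorem~\ref{thm:general} and the rectangles of \cite{gmv}, the best constant in \eqref{eq:CM} over all plane domains satisfies
\[
0.3183\ldots=\frac1\pi\leq c\leq\frac{2}{j_0^2}=0.3458\ldots.
\]
We know of no earlier upper bound of comparable size for multiply connected domains. We do not determine this constant: whether it equals $\frac1\pi$ remains open.

The proof of Theorem~\ref{thm:main} runs as follows. First, we transplant the problem to the unit disk by a conformal map $f$, placing the two points at $0$ and $e^{-t}$. The lifetime becomes a Hermitian form in the Taylor coefficients of $f$. Its $(k,l)$ entry is $\frac12R(kt,lt)$ for a single explicit kernel $R$ (Lemma~\ref{lem:series}), so moving the second point just dilates the kernel. Second, we show that the derivative of $R$ under dilation is negative semidefinite, by an explicit sum of squares formula (Lemma~\ref{lem:kernel}). Finally, we identify one of the squares as a multiple of $|f'(e^{-t})|^2$, which produces the integral in part (1).

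Theorem~\ref{thm:general} uses no conformal mapping. For $g=G_\Omega(x,\cdot)$ and $h=G_\Omega(y,\cdot)$, the Dirichlet integral of $\sqrt{gh}\,\eta(\log(h/g))$ is given by a one-dimensional integral of the profile $\eta$, whatever the domain (Lemma~\ref{lem:energy}). We apply the Faber--Krahn inequality to these functions and average over all translates of one profile.

Section~\ref{sec:prelim} contains the facts about Green functions that we use. Section~\ref{sec:main} is devoted to Theorem~\ref{thm:main}, and Section~\ref{sec:general} to Theorem~\ref{thm:general}.

\vskip15pt
\section{\bf Preliminaries}\label{sec:prelim}
\vskip5pt

Let $\D$ be the open unit disk, and let $d$ be the distance of the hyperbolic metric $2|dz|/(1-|z|^2)$. The Green function of $\D$ is
\begin{equation}\label{eq:green}
\begin{aligned}
G_\D(a,z)&=\frac1{2\pi}\log\Big|\frac{1-\bar az}{z-a}\Big|=\frac1{2\pi}\log\coth\frac{d(a,z)}2\\
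&=\frac1{4\pi}\log\Big(1+\frac{(1-|a|^2)(1-|z|^2)}{|a-z|^2}\Big).
\end{aligned}
\end{equation}
For distinct $a,b\in\D$ and a holomorphic function $f$ on $\D$, not necessarily injective, put
\[
H(a,b;z)=\frac{G_\D(a,z)G_\D(z,b)}{G_\D(a,b)},\qquad Q_f(a,b)=2\int_\D H(a,b;z)|f'(z)|^2\dd A(z).
\]
Green functions are conformally invariant. Hence, for every automorphism $\psi$ of $\D$,
\begin{equation}\label{eq:mobius}
Q_{f\circ\psi}(a,b)=Q_f(\psi(a),\psi(b)).
\end{equation}
For the same reason, if $f$ maps $\D$ conformally onto $\Omega$, then
\begin{equation}\label{eq:transplant}
T_\Omega(f(a),f(b))=Q_f(a,b).
\end{equation}
In that case $r_\Omega(f(z))=(1-|z|^2)|f'(z)|$, and $f$ extends to a homeomorphism of $\overline\D$ onto $\widehat\Omega$.

The \emph{Faber--Krahn inequality} (see, e.g., \cite[Chapter~3]{henrot}) will be used in the following form. If $\varphi$ is a compactly supported Lipschitz function on $\C$, then
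\begin{equation}\label{eq:FK}
\pi j_0^2\int_\C\varphi^2\dd A\leq|\{\varphi\neq0\}|\int_\C|\nabla\varphi|^2\dd A.
\end{equation}

The next two lemmas are standard. For the potential theory in their proofs, see \cite[Chapters~4 and~5]{armitage-gardiner}. Note that a plane domain of finite area has a Green function, since its complement is not polar.

\begin{lemma}\label{lem:exhaustion}
Let $\Omega$ have a Green function and be the union of an increasing sequence of domains $\Omega_k$. Then $T_{\Omega_k}(x,y)\to T_\Omega(x,y)$ for all distinct $x,y\in\Omega$.
\end{lemma}

\begin{proof}
The functions $G_{\Omega_k}$, extended by zero, increase to $G_\Omega$, and $0<G_\Omega(x,y)<\infty$. Apply the monotone convergence theorem to $\int G_{\Omega_k}(x,z)G_{\Omega_k}(z,y)\dd A(z)$.
\end{proof}

\begin{lemma}\label{lem:superharmonic}
If $\Omega$ has a Green function, $h$ is positive and superharmonic on $\Omega$, and $h(x)<\infty$, then $\E_x^h\tau_\Omega\leq T(\Omega)$.
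\end{lemma}

\begin{proof}
Let $U$ be an open set with compact closure in $\Omega$. The balayage of $h$ on $U$ is a Green potential $p=\int G_\Omega(\cdot,y)\dd\mu(y)$ such that $p\leq h$ on $\Omega$ and $p=h$ on $U$. Since $p(x)<\infty$, we have $\mu(\{x\})=0$. By the Tonelli theorem,
\begin{align*}
2\int_UG_\Omega(x,z)h(z)\dd A(z)&\leq2\int_\Omega G_\Omega(x,z)p(z)\dd A(z)\\
&=\int_\Omega T_\Omega(x,y)G_\Omega(x,y)\dd\mu(y)\leq T(\Omega)h(x).
\end{align*}
Now let $U$ increase to $\Omega$.
\end{proof}

We next extend $H$ and $Q_f$ to boundary points. The estimate in the following lemma is a crude form of the $3G$ inequality for the disk (compare \cite{mcconnell}).

\begin{lemma}\label{lem:extension}
For each $z\in\D$, the function $H(\cdot,\cdot\,;z)$ extends continuously to all $a,b\in\overline\D\setminus\{z\}$. The extension is zero for $a=b$, is positive for $a\neq b$, and satisfies
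\begin{equation}\label{eq:3G}
H(a,b;z)\leq\frac1\pi\Big(1+\log\frac2{|z-a|}\Big)\Big(1+\log\frac2{|z-b|}\Big).
\end{equation}
Define $Q_f$ on $\overline\D\times\overline\D$ by means of this extension. If $f'$ is bounded, then $Q_f$ is finite and continuous.
\end{lemma}

\begin{proof}
For distinct $a,b\in\overline\D$, let
\[
\Lambda(a,b)=\int_0^1\frac{ds}{|a-b|^2+s(1-|a|^2)(1-|b|^2)}.
\]
This function is positive and continuous off the diagonal. It tends to $+\infty$ at the diagonal, because $\Lambda(a,b)\geq\log(1+|a-b|^{-2})$. By \eqref{eq:green}, we have $4\pi G_\D(a,b)=(1-|a|^2)(1-|b|^2)\Lambda(a,b)$ for $a,b\in\D$. Thus
\[
H(a,b;z)=\frac{(1-|z|^2)^2}{4\pi}\,\frac{\Lambda(a,z)\Lambda(z,b)}{\Lambda(a,b)},
\]
and the right side provides the extension.

Write $\gamma(s)=\log\coth\frac s2=2\sum_{k\geq0}\frac{e^{-(2k+1)s}}{2k+1}$. The series shows that
\[
2e^{-s}\leq\gamma(s)\leq2e^{-s}(1+\gamma(s)).
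\]
For $a,b\in\D$, these bounds and the triangle inequality $d(a,b)\leq d(a,z)+d(z,b)$ give
\[
H(a,b;z)=\frac{\gamma(d(a,z))\,\gamma(d(z,b))}{2\pi\,\gamma(d(a,b))}\leq\frac1\pi\big(1+\gamma(d(a,z))\big)\big(1+\gamma(d(z,b))\big).
\]
Since $\gamma(d(a,z))\leq\log(2/|z-a|)$ by \eqref{eq:green}, we obtain \eqref{eq:3G} for $a,b\in\D$. It extends to the boundary by continuity.

By \eqref{eq:3G}, the functions $H(a,b;\cdot)$ form a bounded subset of $L^2(\D)$, so they are uniformly integrable. The last assertion follows from the Vitali convergence theorem.
\end{proof}

\vskip15pt
\section{\bf Proof of Theorem~\ref{thm:main}}\label{sec:main}
\vskip5pt

For $\alpha,\beta>0$, define the symmetric kernel
\[
R(\alpha,\beta)=\frac{\alpha+\beta}{2\alpha\beta}\big(e^{-|\alpha-\beta|}-e^{-\alpha-\beta}\big)-e^{-\alpha-\beta}.
\]

\begin{lemma}\label{lem:series}
If $f(z)=\sum_{k=0}^Na_kz^k$ and $t>0$, then
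\begin{equation}\label{eq:series}
Q_f(0,e^{-t})=\frac12\sum_{k,l=1}^Na_k\bar a_l\,R(kt,lt).
\end{equation}
Moreover,
\begin{equation}\label{eq:series-boundary}
Q_f(0,1)=\frac12\sum_{k,l=1}^Na_k\bar a_l\,\frac{\min\{k,l\}}{\max\{k,l\}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $q=e^{-t}$. Since $G_\D(0,z)=\frac1{2\pi}\log\frac1{|z|}$ and $G_\D(0,q)=\frac t{2\pi}$, we have
\[
Q_f(0,q)=\frac2t\sum_{k,l=1}^Na_k\bar a_l\,I_{kl},
\]
where
\[
I_{kl}=kl\int_\D G_\D(q,z)\,z^{k-1}\bar z^{\,l-1}\log\frac1{|z|}\dd A(z).
\]
For $k\geq l\geq1$, consider
\[
w(z)=z^k\bar z^{\,l}\log|z|+\frac{k+l}{2kl}\big(z^{k-l}-z^k\bar z^{\,l}\big).
\]
This function is $C^1$ on $\overline\D$ and vanishes on $\partial\D$. For $z\neq0$,
\[
\partial\bar\partial\big(z^k\bar z^{\,l}\log|z|\big)=z^{k-1}\bar z^{\,l-1}\Big(kl\log|z|+\frac{k+l}2\Big).
\]
Therefore
\[
-\Delta w=-4\partial\bar\partial w=4kl\,z^{k-1}\bar z^{\,l-1}\log\frac1{|z|}.
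\]
Since $w$ is $C^1$, this equation holds in the sense of distributions on all of $\D$. The Green representation formula now gives
\[
4I_{kl}=w(q)=-te^{-(k+l)t}+\frac{k+l}{2kl}\big(e^{-(k-l)t}-e^{-(k+l)t}\big)=t\,R(kt,lt).
\]
As $I_{lk}=\overline{I_{kl}}$, the equality $4I_{kl}=tR(kt,lt)$ holds for $k<l$ as well. This proves \eqref{eq:series}.

As $t\to0^+$,
\[
R(kt,lt)\to\frac{k+l}{kl}\min\{k,l\}-1=\frac{\min\{k,l\}}{\max\{k,l\}}.
\]
So \eqref{eq:series-boundary} follows from the continuity of $Q_f$ in Lemma~\ref{lem:extension}.
\end{proof}

The next identity is the heart of the proof. For $s\in\R$, write $s_+=\max\{s,0\}$ and
\[
\kappa_1(s)=s_+e^{-s},\qquad\kappa_2(s)=\tfrac12s_+^2e^{-s}.
\]

\begin{lemma}\label{lem:kernel}
For $\alpha,\beta>0$, let $S(\alpha,\beta)=-\frac{d}{d\lambda}\big|_{\lambda=1}R(\lambda\alpha,\lambda\beta)$. Then
\begin{align*}
S(\alpha,\beta)=\alpha\beta e^{-\alpha-\beta}&+\frac4{\alpha\beta}\int_0^\infty s\,\kappa_1(\alpha-s)\kappa_1(\beta-s)\dd s\\
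&+\frac8{\alpha\beta}\int_0^\infty\kappa_2(\alpha-s)\kappa_2(\beta-s)\dd s.
\end{align*}
\end{lemma}

\begin{proof}
By symmetry, we may assume that $\delta=\beta-\alpha\geq0$.

\textbf{Step 1.} Express $S$ through $\kappa_1$.

The factor $\frac{\alpha+\beta}{2\alpha\beta}$ is homogeneous of degree $-1$. So differentiation gives
\begin{align*}
S(\alpha,\beta)&=\frac{\alpha+\beta}{2\alpha\beta}\Big((1+\delta)e^{-\delta}-(1+\alpha+\beta)e^{-\alpha-\beta}\Big)-(\alpha+\beta)e^{-\alpha-\beta}\\
&=\frac{\alpha+\beta}{2\alpha\beta}\Big((1+\delta)e^{-\delta}-(1+\alpha+\beta+2\alpha\beta)e^{-\alpha-\beta}\Big).
\end{align*}
On the other hand, the substitution $u=\alpha-s$ yields
\begin{align*}
\int_0^\infty\kappa_1(\alpha-s)\kappa_1(\beta-s)\dd s&=e^{-\delta}\int_0^\alpha u(u+\delta)e^{-2u}\dd u\\
&=\frac14\Big((1+\delta)e^{-\delta}-(1+\alpha+\beta+2\alpha\beta)e^{-\alpha-\beta}\Big).
\end{align*}
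Hence
\begin{equation}\label{eq:S}
S(\alpha,\beta)=\frac2{\alpha\beta}\int_0^\infty(\alpha+\beta)\,\kappa_1(\alpha-s)\kappa_1(\beta-s)\dd s.
\end{equation}

\textbf{Step 2.} Absorb the factor $\alpha+\beta$.

Abbreviate $A_i(s)=\kappa_i(\alpha-s)$ and $B_i(s)=\kappa_i(\beta-s)$. We have $u\kappa_1(u)=2\kappa_2(u)$ and $\kappa_1=\kappa_2+\kappa_2'$. Consequently,
\[
(\alpha-s)A_1=2A_2,\qquad A_1=A_2-A_2',
\]
and the same relations hold with $\beta,B_i$ in place of $\alpha,A_i$. Writing $\alpha+\beta=2s+(\alpha-s)+(\beta-s)$, we find
\begin{align*}
(\alpha+\beta)A_1B_1&=2sA_1B_1+2(A_2B_1+A_1B_2)\\
&=2sA_1B_1+4A_2B_2-2(A_2B_2)'.
\end{align*}
The integral of the last term over $(0,\infty)$ is $2\kappa_2(\alpha)\kappa_2(\beta)=\frac12\alpha^2\beta^2e^{-\alpha-\beta}$. Substitution in \eqref{eq:S} gives the stated formula.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $f$ is holomorphic in a neighborhood of $\overline\D$ and $0<q_1<q_2<1$, then
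\begin{equation}\label{eq:monotone}
Q_f(0,q_2)\geq Q_f(0,q_1)+\frac12\int_{q_1}^{q_2}q\log\frac1q\;|f'(q)|^2\dd q.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f(z)=\sum_{k=0}^Na_kz^k$, and let $q=e^{-t}$. Since $\frac d{dt}R(kt,lt)=-\frac1tS(kt,lt)$, Lemma~\ref{lem:series} gives
\[
\frac d{dq}Q_f(0,q)=\frac1{2qt}\sum_{k,l=1}^Na_k\bar a_l\,S(kt,lt).
\]
For $i=1,2$, put $U_i(s)=\sum_{k=1}^N\frac{a_k}k\,\kappa_i(kt-s)$. By Lemma~\ref{lem:kernel},
\begin{align*}
\sum_{k,l=1}^Na_k\bar a_l\,S(kt,lt)&=t^2\Big|\sum_{k=1}^Nka_kq^k\Big|^2+\frac4{t^2}\int_0^\infty\big(s|U_1(s)|^2+2|U_2(s)|^2\big)\dd s\\
&\geq t^2q^2|f'(q)|^2.
\end{align*}
Thus $\frac d{dq}Q_f(0,q)\geq\frac12qt\,|f'(q)|^2$, and \eqref{eq:monotone} follows by integration.

For general $f$, the derivatives of the Taylor polynomials of $f$ converge to $f'$ uniformly on $\overline\D$. Since $H(0,q_i;\cdot)$ is integrable, \eqref{eq:monotone} passes to the limit.
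\end{proof}

When one of the points lies on $\partial\D$, the inequality in the next lemma is that of Griffin, McConnell and Verchota \cite{gmv}. Lemma~\ref{lem:monotone} reduces the general case to this one, and we include the short proof of both.

\begin{lemma}\label{lem:bound}
If $f$ is holomorphic on $\D$ and $\int_\D|f'|^2\dd A<\infty$, then $Q_f$ is continuous on $\overline\D\times\overline\D$, and
\begin{equation}\label{eq:bound}
Q_f(a,b)\leq\frac1\pi\int_\D|f'|^2\dd A\qquad\text{for all }a,b\in\overline\D.
\end{equation}
\end{lemma}

\begin{proof}
Write $f(z)=\sum_{k\geq0}a_kz^k$, so that $\frac1\pi\int_\D|f'|^2\dd A=\sum_{k\geq1}k|a_k|^2$. Let $f_N$ be the Taylor polynomial of degree $N$. By Lemmas~\ref{lem:extension} and~\ref{lem:monotone}, we have $Q_{f_N}(0,q)\leq Q_{f_N}(0,1)$ for $0<q<1$. Applying $2|a_ka_l|\leq\frac kl|a_k|^2+\frac lk|a_l|^2$ in \eqref{eq:series-boundary}, we get
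\begin{align*}
Q_{f_N}(0,1)&\leq\frac12\sum_{k=1}^N|a_k|^2\sum_{l=1}^\infty\frac kl\,\frac{\min\{k,l\}}{\max\{k,l\}}\\
&=\frac12\sum_{k=1}^N|a_k|^2\Big(k+k^2\sum_{l>k}\frac1{l^2}\Big)\leq\sum_{k=1}^Nk|a_k|^2.
\end{align*}
By the Fatou lemma, \eqref{eq:bound} holds for $(a,b)=(0,q)$.

Every pair of distinct points of $\D$ is the image of such a pair under an automorphism $\psi$, and $f\circ\psi$ has the same Dirichlet integral as $f$. So \eqref{eq:mobius} gives \eqref{eq:bound} for all distinct $a,b\in\D$. Lemma~\ref{lem:extension} and a second use of the Fatou lemma extend it to $\overline\D\times\overline\D$.

Finally, apply the Minkowski inequality, and then \eqref{eq:bound} with $f-f_N$ in place of $f$. This gives
\[
\big|Q_f^{1/2}-Q_{f_N}^{1/2}\big|\leq Q_{f-f_N}^{1/2}\leq\Big(\sum_{k>N}k|a_k|^2\Big)^{1/2}\qquad\text{on }\overline\D\times\overline\D.
\]
Hence $Q_f^{1/2}$ is a uniform limit of the functions $Q_{f_N}^{1/2}$, which are continuous by Lemma~\ref{lem:extension}.
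\end{proof}

We restate Theorem~\ref{thm:main} and prove it.

\begin{theorem}
Let $\Omega\neq\C$ be a simply connected domain.

\noindent{\rm(1)} If $\Gamma:\R\to\Omega$ is a hyperbolic geodesic of unit speed and $s_0<s_1<s_2$, then
\begin{equation}\label{eq:main}
T_\Omega\big(\Gamma(s_0),\Gamma(s_2)\big)\geq T_\Omega\big(\Gamma(s_0),\Gamma(s_1)\big)+\frac18\int_{s_1}^{s_2}\omega(s-s_0)\,r_\Omega(\Gamma(s))^2\dd s.
\end{equation}

\noindent{\rm(2)} If $|\Omega|<\infty$, then $T_\Omega$ extends continuously to $\widehat\Omega\times\widehat\Omega$, and all its maximum points lie in $\partial\widehat\Omega\times\partial\widehat\Omega$. Moreover, $T(\Omega)\leq|\Omega|/\pi$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Prove inequality \eqref{eq:main}.

After shifting the parameter, we may assume that $s_0=0$. Choose a conformal map $f$ of $\D$ onto $\Omega$ with $\Gamma(s)=f(\tanh\frac s2)$, and put $q_i=\tanh\frac{s_i}2$ for $i=1,2$.

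For $q_2<\rho<1$, let $f_\rho(z)=f(\rho z)$ and $\Omega_\rho=f_\rho(\D)$. By \eqref{eq:transplant},
\[
T_{\Omega_\rho}(f(0),f(q_i))=Q_{f_\rho}(0,q_i/\rho).
\]
Since $f_\rho$ is holomorphic near $\overline\D$, Lemma~\ref{lem:monotone} gives
\[
T_{\Omega_\rho}(f(0),f(q_2))\geq T_{\Omega_\rho}(f(0),f(q_1))+\frac12\int_{q_1/\rho}^{q_2/\rho}q\log\frac1q\;|f_\rho'(q)|^2\dd q.
\]
Let $\rho$ increase to $1$. By Lemma~\ref{lem:exhaustion},
\[
T_\Omega(f(0),f(q_2))\geq T_\Omega(f(0),f(q_1))+\frac12\int_{q_1}^{q_2}q\log\frac1q\;|f'(q)|^2\dd q.
\]
Now substitute $q=\tanh\frac s2$. Then
\[
dq=\frac{1-q^2}2\,ds,\qquad|f'(q)|=\frac{r_\Omega(\Gamma(s))}{1-q^2},\qquad\frac{2q}{1-q^2}\log\frac1q=\omega(s).
\]
The last integral, with its factor $\frac12$, becomes $\frac18\int_{s_1}^{s_2}\omega(s)\,r_\Omega(\Gamma(s))^2\dd s$. This is \eqref{eq:main}.

\textbf{Step 2.} Locate the maximum points.

Let $|\Omega|<\infty$, and let $f$ map $\D$ conformally onto $\Omega$, so that $\int_\D|f'|^2\dd A=|\Omega|$. By \eqref{eq:transplant} and Lemma~\ref{lem:bound}, $T_\Omega$ extends to a continuous symmetric function on the compact space $\widehat\Omega\times\widehat\Omega$. The extension is at most $|\Omega|/\pi$, and its maximum is $T(\Omega)$. By Lemma~\ref{lem:extension}, it vanishes exactly on the diagonal.

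Let $(x,y)$ be a maximum point, so that $x\neq y$. Suppose that $y\in\Omega$.

\textbf{Case 1.} Let $x\in\Omega$. There is a unit speed geodesic $\Gamma$ with $\Gamma(0)=y$ and $\Gamma(s_0)=x$ for some $s_0<0$. By \eqref{eq:main} with $s_1=0$ and $s_2=1$, we have $T_\Omega(x,\Gamma(1))>T_\Omega(x,y)$, a contradiction.

\textbf{Case 2.} Let $x\in\partial\widehat\Omega$. There is a unit speed geodesic $\Gamma$ with $\Gamma(0)=y$ and $\Gamma(s_0)\to x$ in $\widehat\Omega$ as $s_0\to-\infty$. Take $s_1=0$ and $s_2=1$ in \eqref{eq:main}, and let $s_0\to-\infty$. Since $\omega(s-s_0)\to1$ uniformly for $0\leq s\leq1$, we obtain
\[
T_\Omega(x,\Gamma(1))\geq T_\Omega(x,y)+\frac18\int_0^1r_\Omega(\Gamma(s))^2\dd s>T_\Omega(x,y),
\]
again a contradiction.

Therefore $y\in\partial\widehat\Omega$. By symmetry, $x\in\partial\widehat\Omega$ as well.
\end{proof}

\vskip15pt
\section{\bf Proof of Theorem~\ref{thm:general}}\label{sec:general}
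\vskip5pt

Cutting a domain along the level sets of a harmonic function is the method of Cranston and McConnell \cite{cm} and Chung \cite{chung}, developed further in \cite{aikawa,aikawa-murata}. We use the level sets of a quotient of two Green functions. The test functions in Lemma~\ref{lem:energy} come from the theory of optimal Hardy weights of Devyver, Fraas and Pinchover \cite{dfp}. We verify the identities we need directly.

Until the statement of Theorem~\ref{thm:general-again}, $\Omega$ is a bounded domain with $C^\infty$ boundary, of any connectivity, and $x,y\in\Omega$ are distinct. Put
\[
g=G_\Omega(x,\cdot),\qquad h=G_\Omega(y,\cdot),\qquad v=\log\frac hg.
\]
The functions $g$ and $h$ are smooth on $\overline\Omega\setminus\{x,y\}$. They vanish on $\partial\Omega$, where their normal derivatives are nonzero by the Hopf lemma. So $v$ extends to a smooth function on $\overline\Omega\setminus\{x,y\}$. It tends to $-\infty$ at $x$ and to $+\infty$ at $y$. In particular, each set $\{|v|\leq L\}$ is a compact subset of $\overline\Omega\setminus\{x,y\}$.

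\begin{lemma}\label{lem:flux}
If $m$ is a bounded Borel function on $\R$ with compact support, then
\[
\int_\Omega m(v)\,gh\,|\nabla v|^2\dd A=G_\Omega(x,y)\int_\R m(s)\dd s.
\]
\end{lemma}

\begin{proof}
Each side is the integral of $m$ against a locally finite measure on $\R$, so we may assume that $m\in C_c^\infty(\R)$. Let $M(s)=\int_{-\infty}^sm$ and
\[
J=gh\,\nabla v=g\nabla h-h\nabla g.
\]
The field $J$ is divergence free in $\Omega\setminus\{x,y\}$ and vanishes on $\partial\Omega$. The integrand on the left side is therefore $\operatorname{div}(M(v)J)$. Moreover, $M(v)=0$ near $x$ and $M(v)=\int_\R m$ near $y$. For all small $\epsilon>0$, the divergence theorem gives
\[
\int_\Omega m(v)\,gh\,|\nabla v|^2\dd A=\Big(\int_\R m\Big)\int_{|z-y|=\epsilon}\big(g\,\partial_\nu h-h\,\partial_\nu g\big)\,|dz|,
\]
where the unit normal $\nu$ points toward $y$. On this circle, $\partial_\nu h=\frac1{2\pi\epsilon}+O(1)$ and $h=O(\log\frac1\epsilon)$, while $g$ is smooth near $y$. Hence the integral over the circle tends to $g(y)=G_\Omega(x,y)$ as $\epsilon\to0$.
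\end{proof}

\begin{lemma}\label{lem:energy}
Let $\eta:\R\to\R$ be continuous, piecewise $C^1$ and compactly supported. Put $\varphi=\sqrt{gh}\,\eta(v)$ on $\Omega\setminus\{x,y\}$, and $\varphi=0$ elsewhere. Then $\varphi$ is Lipschitz on $\C$, and
\[
\int_\C|\nabla\varphi|^2\dd A=G_\Omega(x,y)\int_\R\Big(\eta'(s)^2+\frac14\eta(s)^2\Big)\dd s.
\]
\end{lemma}

\begin{proof}
Let $\zeta(s)=e^{s/2}\eta(s)$, so that $\varphi=g\,\zeta(v)$ on $\Omega\setminus\{x,y\}$. This function is Lipschitz on $\overline\Omega$, and it vanishes on $\partial\Omega$ and near $x$ and $y$. The same is true of $g\,\zeta(v)^2$. Almost everywhere in $\Omega$,
\[
|\nabla\varphi|^2=g^2\zeta'(v)^2|\nabla v|^2+\nabla g\cdot\nabla\big(g\,\zeta(v)^2\big).
\]
The last term has integral zero, because $g$ is harmonic away from $x$. In the first term, $g^2=gh\,e^{-v}$ and $e^{-s}\zeta'(s)^2=(\eta'(s)+\frac12\eta(s))^2$. By Lemma~\ref{lem:flux},
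\[
\int_\C|\nabla\varphi|^2\dd A=G_\Omega(x,y)\int_\R\Big(\eta'+\frac\eta2\Big)^2\dd s.
\]
The claim follows, since $\int_\R\eta\eta'\dd s=0$.
\end{proof}

By Lemma~\ref{lem:superharmonic}, the next statement contains both Theorem~\ref{thm:general} and the bound $c\leq2/j_0^2$ in \eqref{eq:CM}.

\begin{theorem}\label{thm:general-again}
If $\Omega\subseteq\C$ is any domain of finite area, then
\[
T_\Omega(x,y)\leq\frac2{j_0^2}\,|\Omega|\qquad\text{for all }x,y\in\Omega.
\]
\end{theorem}

\begin{proof}
We may assume that $x\neq y$. Every domain is the union of an increasing sequence of bounded domains with $C^\infty$ boundary. By Lemma~\ref{lem:exhaustion}, we may therefore assume that $\Omega$ is of this kind, and we use the notation $g,h,v$ introduced above.

\textbf{Step 1.} Estimate one band of level sets.

Let $\eta(s)=\cos\frac s2$ for $|s|\leq\pi$, and $\eta(s)=0$ otherwise. Then
\[
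\int_\R\eta^2\dd s=\pi,\qquad\int_\R\Big(\eta'^2+\frac14\eta^2\Big)\dd s=\frac\pi2.
\]
For $\theta\in\R$, let $\varphi_\theta=\sqrt{gh}\,\eta(v-\theta)$, extended by zero. It is nonzero exactly on the band
\[
\Omega_\theta=\{z\in\Omega\setminus\{x,y\}:|v(z)-\theta|<\pi\}.
\]
The Faber--Krahn inequality \eqref{eq:FK} and Lemma~\ref{lem:energy} give
\begin{equation}\label{eq:band}
\pi j_0^2\int_\Omega gh\,\eta(v-\theta)^2\dd A\leq\frac\pi2\,G_\Omega(x,y)\,|\Omega_\theta|.
\end{equation}

\textbf{Step 2.} Average over the bands.

For each $z\in\Omega\setminus\{x,y\}$, we have $\int_\R\eta(v(z)-\theta)^2\dd\theta=\pi$, and the set of $\theta$ with $z\in\Omega_\theta$ is an interval of length $2\pi$. Integrating \eqref{eq:band} over $\theta\in\R$ and using the Tonelli theorem, we get
\[
\pi^2j_0^2\int_\Omega gh\dd A\leq\pi^2\,G_\Omega(x,y)\,|\Omega|.
\]
Since $T_\Omega(x,y)=2\int_\Omega gh\dd A/G_\Omega(x,y)$, the theorem follows.
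\end{proof}

The only inequality in this proof is \eqref{eq:FK}. For an infinite strip with $x$ and $y$ at its two ends, the bands $\Omega_\theta$ are squares and the functions $\varphi_\theta$ are their first Dirichlet eigenfunctions. The factor $2\pi/j_0^2=1.0864\ldots$ between $2/j_0^2$ and $1/\pi$ is exactly the ratio of the first eigenvalue of a square to that of a disk of the same area.

\end{document}
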